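# One Waveform Is Enough: Exact Emulation of XY-Ising Machines by a Fixed Andronov-Hopf Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oscillator-based optimisers reduce, to leading order near their bifurcation, to a canonical network of Andronov-Hopf oscillators. Syed and Berloff argued from this that such machines differ mainly in how their parameters are controlled. We prove a global and exact form of this claim. A canonical network with constant coefficients, static linear couplings and one oscillator per spin can be programmed by a single injected signal, common to all oscillators. It then executes any finite-precision optimiser that updates a spin from its own state and its local field, and it reproduces every spin at every step for arbitrarily many steps. One signal serves all network sizes and all integer coupling matrices with a given bound on the row sums. Its duration and amplitude, and the precision required of the hardware, are polynomial in the size of the update table. We also show that the result fails for real amplitudes, and fails if the injection is replaced by periodic annealing of the on-site coefficients.

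*Introduction.* Many hard optimisation problems can be written as the search for a ground state of a classical spin Hamiltonian [1], most often

$$
H_I=-\sum_{j,k}J_{jk}S_jS_k,\quad S_j=\pm1,\qquad\text{or}\qquad H_{XY}=-\sum_{j,k}J_{jk}\cos(\vartheta_j-\vartheta_k).\tag{1}
$$

Coherent Ising machines (CIMs) [2], simulated bifurcation machines [3] and gain-controlled condensate networks [4] carry out this search with quite different equations of motion. Syed and Berloff [5] related all of them to the canonical network of Andronov-Hopf oscillators (AHO) [6],

$$
\dot\Psi_j=(\gamma_j+i\omega_j)\Psi_j-(\sigma_j+iU_j)|\Psi_j|^2\Psi_j+\sum_kQ_{jk}(\Psi_k).\tag{2}
$$

They concluded that suitable schedules bring the different machines to the same solution.

Their reduction is made at the onset of oscillation, and each machine receives coefficients and coupling functions of its own. It does not control the later, strongly nonlinear part of a run. The step from equal behaviour at onset to equal solutions rests on a general principle of weakly connected networks and on simulations of eight-spin graphs. To our knowledge it has not been proved. Later work, such as the mean-field theory of annealing paths in Ref. [7], analyses particular machines on random instances.

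Oscillator networks are known to be programmable in other senses. A common input can set the effective connectivity of oscillators with distinct frequencies [8]. Networks with adjustable weights approximate causal operators on a finite time interval [9], and logic gates can be wired from mechanical or parametric oscillators [10,11]. Closest to our result, Machado *et al.* [12] simulate cellular automata with periodically driven classical oscillators. They use two oscillators per site and a switched interaction potential engineered for the rule. In Eq. (2) the nonlinearity is fixed, and the couplings are already taken up by the problem instance.

Here we show that one broadcast signal is nevertheless sufficient. Computing with global pulses is an idea of Lloyd [13]. We also borrow the generation of polynomial flows by commutators [14–16], the use of threshold shears to move finite sets of points [17], and the correction of errors by contraction [18]. The new result is an exact emulation of a whole interacting optimiser by Eq. (2), with the coupling always on, with polynomial cost, and with bounds that are uniform in the number of spins.

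## I. ANDRONOV-HOPF OSCILLATORS AS PROGRAMMABLE XY-ISING MACHINES

We take identical oscillators with constant $\gamma>0$, $\sigma>0$, $\omega$ and $U$, and linear couplings $Q_{jk}(\Psi_k)=\gamma\xi e^{i\alpha}J_{jk}\Psi_k$. The phase $\alpha$ is arbitrary, so dissipative and conservative couplings are both covered. Every oscillator receives the injected field $\gamma^{3/2}\sigma^{-1/2}e^{i\nu t}h(\gamma t)$, where $\nu=\omega-U\gamma/\sigma$. Substituting $\Psi_j=\sqrt{\gamma/\sigma}\,e^{i\nu t}\psi_j(\gamma t)$ gives

$$
\dot\psi_j=f(\psi_j)+\xi e^{i\alpha}\sum_kJ_{jk}\psi_k+h(t),\qquad f(\psi)=c(1-|\psi|^2)\psi,\quad c=1+iU/\sigma.\tag{3}
$$

The waveform $h$ is the only control. The couplings $J_{jk}$ are integers with $\sum_k|J_{jk}|\le q$ for every $j$.

The optimiser to be emulated keeps a state $s_j\in\{0,\dots,n-1\}$ at each site. This state may hold an amplitude, a momentum, a gain or other variables, all to finite precision. One step is

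$$
s_j'=F(s_j,v_j),\qquad v_j=\sum_kJ_{jk}\,m(s_k),\tag{4}
$$

where the message $m$ takes integer values in $[-p,p]$. We call the pair $(m,F)$ a *rule*. An annealing schedule is a sequence of rules. The field $v_j$ has at most $M=2pq+1$ values, so $F$ is a table with $K=nM$ entries.

To treat noise and approximation errors together, we call a continuous path a *$\theta$-solution* of $\dot z=V(t,z)$ on an interval beginning at $t_0$ if

$$
\Big|z(t)-z(t_0)-\int_{t_0}^tV(t',z(t'))\,dt'\Big|\le\theta\tag{5}
$$

throughout the interval, at every site. Restriction to a subinterval at most doubles $\theta$.

**Theorem.** *There is a constant $C$, depending only on $U/\sigma$, with the following property. Let $n\ge2$, $p,q\ge1$ and $0<\xi\le K^{-C}$. There are disjoint closed discs $D_0,\dots,D_{n-1}\subset\mathbb C$ and, for every $\alpha$ and every rule, a time $T\le1/\xi$ and a Lipschitz waveform $h$ on $[0,T]$ with $|h|\le C\xi^{-2}$, such that*

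$$
\psi_j(0)\in D_{s_j}\ \text{ for all }j\quad\Longrightarrow\quad\psi_j(T)\in D_{s'_j}\ \text{ for all }j.\tag{6}
$$

*This holds for every $N$, every integer $N\times N$ matrix $J$ with absolute row sums at most $q$, and every $\xi^2$-solution of Eq. (3). Such solutions satisfy $|\psi_j|<2$, even if they are defined only on an initial part of $[0,T]$.*

The discs do not depend on the rule, so waveforms can be played one after another without accumulating error.

The rest of this section is the proof. The letter $C$ denotes constants that depend only on $U/\sigma$ and may change from line to line. All bounds on the size of a $\theta$-solution also hold on initial subintervals.

*Effective controls from three tones.* Let $g(t)$ be real and let $b(t),\mu(t),\zeta(t)$ be complex. Assume that these functions are $C^1$, with modulus at most $1/10$ and derivatives of modulus at most $1$. Put $\Sigma=(1-g)/2-|\mu|^2$ and $\Pi=-b-\mu^2$, so that $\Sigma\ge0.44$ and $|\Pi|\le0.11$. Define

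$$
a_+=\Big[\tfrac12\big(\Sigma+\sqrt{\Sigma^2-|\Pi|^2}\big)\Big]^{1/2},\qquad a_-=\frac{\Pi}{2a_+},
$$

$$
a=\mu+a_+e^{i\Omega t}+a_-e^{-i\Omega t},\qquad h=\dot a-f(a)+\zeta.\tag{7}
$$

Since $a_+^2+|a_-|^2=\Sigma$ and $2a_+a_-=\Pi$, the averages over the fast phase $\Omega t$ are

$$
\langle a\rangle=\mu,\qquad\langle|a|^2\rangle=(1-g)/2,\qquad\langle a^2\rangle=-b.
$$

Also $|a|\le1/10+\sqrt{2\Sigma}<1.2$. We write $\psi_j=a+\phi_j$.

**Lemma 1.** *Let $\xi q\le1$, $T\ge1$ and $\theta\le1$. Suppose that $\psi$ is a $\theta$-solution of Eq. (3) on $[0,t_1]$, with $t_1\le T$, and that all $|\phi_j|\le1/2$ there. Then $\phi$ is a $CT(\theta+\Omega^{-1})$-solution of*

$$
\dot\phi_j=c\big(g\phi_j+b\bar\phi_j-2\mu|\phi_j|^2-\bar\mu\phi_j^2-|\phi_j|^2\phi_j\big)+\zeta+\xi e^{i\alpha}\sum_kJ_{jk}(\mu+\phi_k).\tag{8}
$$

*Proof.* The exact equation for $\phi_j$ has right-hand side

$$
c\big[(1-2|a|^2)\phi_j-a^2\bar\phi_j-2a|\phi_j|^2-\bar a\phi_j^2-|\phi_j|^2\phi_j\big]+\zeta+\xi e^{i\alpha}\sum_kJ_{jk}(a+\phi_k).\tag{9}
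$$

Its average is the right-hand side of Eq. (8). The difference is $\sum_{r=\pm1,\pm2}e^{ir\Omega t}R_{jr}(t,\phi_j)$, where the $R_{jr}$ and their first derivatives are bounded by $C$.

Expression (9) is bounded by $C$, so $\phi_j$ lies within $\theta$ of a path with speed at most $C$. Substituting that path into $R_{jr}$ changes the time integral of the difference by at most $CT\theta$. An integration by parts then bounds the integral by $CT/\Omega$. ∎

The injection thus supplies a variable gain $g$, a parametric pump $b$, and a quadratic nonlinearity of either sign.

*Single-site gates.* Fix a scale $\rho\le1/10$, to be chosen later, and write $\phi=\rho z$ with $z=x+iy$. Let $\chi(t)=1-\cos2\pi t$. A *segment* lasts a time $1/\rho$ and uses the controls

$$
(g,b,\mu,\zeta)=\chi(\rho t)\,(\rho u_0,\ \rho u_1,\ u_2,\ \rho^2u_3),
$$

where $t$ is measured from its start, $u_0$ is real, and all $|u_r|\le1/20$. Introduce the planar vector fields

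$$
X_u(z)=c\big(u_0z+u_1\bar z-2u_2|z|^2-\bar u_2z^2\big)+u_3.\tag{10}
$$

In the slow time $t'=\rho t$, and while all $|z_j|\le5$, Eq. (8) becomes

$$
\frac{dz_j}{dt'}=\chi(t')X_u(z_j)+O\!\left(\rho+q\xi/\rho^2\right).\tag{11}
$$

A *program* is a finite list of segments. Its equation is Eq. (11) without the remainder. Because $\chi$ has integral $1$, each segment applies the time-one flow of $X_u$.

With $u$ unrestricted, the fields $X_u$ form a real vector space. Let $\mathfrak g$ be the Lie algebra that it generates, with $[V_1,V_2]=(DV_2)V_1-(DV_1)V_2$.

**Lemma 2.** *The algebra $\mathfrak g$ contains every affine vector field and the field $x^3\partial_x$.*

*Proof.* It contains the constants and the fields $\bar z$, $i\bar z$, $[\bar z,i\bar z]=2iz$ and $cz$. Since $\operatorname{Re}c=1$, these span the affine fields.

It also contains $Z_\mu=-c(2\mu|z|^2+\bar\mu z^2)$ for every complex $\mu$. On homogeneous quadratic fields, the operator $[y\partial_y,\cdot\,]$ is diagonal in the monomial basis. Hence $\mathfrak g$ contains each eigencomponent of $Z_\mu$.

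The eigenspace for $-1$ is spanned by $x^2\partial_y$. The coefficient of this monomial in $Z_\mu$ is $\operatorname{Im}[-c(2\mu+\bar\mu)]$, which is nonzero for some $\mu$. Therefore $\mathfrak g$ contains $x^2\partial_y$ and

$$
[y\partial_x,x^2\partial_y]=2xy\partial_y-x^2\partial_x.
$$

The component of $Z_1$ with eigenvalue $0$ is $-3x^2\partial_x-2xy\partial_y$. These two fields span $x^2\partial_x$ and $xy\partial_y$. Finally,

$$
[y\partial_x,x^2\partial_x]=2xy\partial_x,\qquad2[x^2\partial_x,xy\partial_y]-[xy\partial_x,x^2\partial_y]=x^3\partial_x.\quad∎
$$

We need only the finite set $\mathcal V$ consisting of $\partial_x$, $x\partial_x$, $y\partial_y$, $x\partial_y$, $y\partial_x$, $iz$, $(x-x^3)\partial_x$ and their negatives. In particular, saturation can be run backwards although the oscillator is dissipative.

**Lemma 3.** *Let $\Lambda\ge2$. Let $\Phi$ be a composition of at most five flows of fields in $\mathcal V$, with total duration at most $\ln\Lambda$. There is a program of at most $\Lambda^C$ segments with the following property. If the exact path of $z_0$ under these flows stays in $[-2,2]^2$, then every $\Lambda^{-C}$-solution of the program from $z_0$ stays in $[-3,3]^2$ and ends within $1/\Lambda$ of $\Phi(z_0)$.*

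*Proof.* A *word* $W(\varepsilon)$ is a finite composition of time-one flows of fields $\varepsilon^rX_u$, with integers $r\ge1$. It is smooth in $(\varepsilon,z)$ for small $\varepsilon$ and bounded $z$. We say that it has leading field $V$ and order $k\ge1$ if

$$
W(\varepsilon)z=z+\varepsilon^kV(z)+O(\varepsilon^{k+1}).\tag{12}
$$

Let $W_1,W_2$ have leading fields $V_1,V_2$ and orders $k_1,k_2$. Inverting $W_1$ and rescaling $\varepsilon$ give every real multiple of $V_1$. The word $W_1(\varepsilon^{k_2})W_2(\varepsilon^{k_1})$ has leading field $V_1+V_2$. Taylor's formula gives

$$
W_2W_1-W_1W_2=\varepsilon^{k_1+k_2}[V_1,V_2]+O(\varepsilon^{k_1+k_2+1}),
$$

so $(W_1W_2)^{-1}W_2W_1$ has leading field $[V_1,V_2]$. By Lemma 2 we can therefore fix a word for each $V\in\mathcal V$. For small $\varepsilon$ its factors are admissible segments.

Choose a small $\varepsilon_0$. Replace a flow of $V$ of duration $t>0$ by $N_W=\lceil t/\varepsilon_0^k\rceil$ copies of its word, with $\varepsilon=(t/N_W)^{1/k}\le\varepsilon_0$. During one copy, a $\theta$-solution starting at $z\in[-5/2,5/2]^2$ moves by at most $C(\varepsilon+\theta)$. It ends within $C(\varepsilon^{k+1}+\theta)$ of $e^{\varepsilon^kV}z$.

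On this square the map $e^{\varepsilon^kV}$ has Lipschitz constant at most $e^{C\varepsilon^k}$. The accumulated error is therefore at most

$$
Ce^{C\ln\Lambda}\big(\varepsilon_0\ln\Lambda+N_{\rm tot}\theta\big),
$$

where $N_{\rm tot}\le5+\varepsilon_0^{-C}\ln\Lambda$ is the total number of copies. Take first $\varepsilon_0$ and then $\theta$ to be sufficiently large fixed powers of $1/\Lambda$. The error is then below $\min(1/\Lambda,1/4)$. By induction every copy starts in the required square, and the path stays in $[-3,3]^2$. ∎

*Table lookup.* Put $\ell=1/(4K)$ and

$$
I=\{Ms+v:\ 0\le s<n,\ |v|\le pq\}.
$$

This is a set of $K$ consecutive integers. Each of them determines its pair $(s,v)$, and $|r\ell|<1/4$ for $r\in I$.

**Lemma 4.** *Let $0<\delta\le1/K$, and let $Y_r\in[-1/4,1/4]$ be given for $r\in I$. There is a program of at most $\delta^{-C}$ segments with the following property. Every $\delta^C$-solution that starts at $(x,y)$, with $|x-r\ell|\le\ell/4$ and $|y|\le1/2$, stays in $[-3,3]^2$ and ends within $\delta$ of $(x,y+Y_r)$.*

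*Proof.* The flow of $(x-x^3)\partial_x$ on $[-1,1]$ is

$$
\Gamma_t(x)=\frac{x}{\sqrt{x^2+(1-x^2)e^{-2t}}},\qquad|\Gamma_t(x)-\operatorname{sign}x|\le\frac{e^{-2t}}{2x^2}.\tag{13}
$$

For a threshold $x_*$ and a weight $|w|\le1/8$, compose five flows. Translate $x$ by $-x_*$, apply $\Gamma_t$, shear by $y\mapsto y+wx$, undo $\Gamma_t$, and translate back. The result is

$$
(x,y)\mapsto\big(x,\ y+w\Gamma_t(x-x_*)\big).
$$

Take $t=C\ln(1/\delta)$ and apply Lemma 3 with $\Lambda$ a fixed power of $1/\delta$. This gives a block that adds $w\operatorname{sign}(x-x_*)$ to $y$, with total error at most $\delta/(64K)$, whenever $\ell/8\le|x-x_*|\le1$ and $|y|\le1$.

For each $r'\in I$ use two such blocks, with thresholds $(r'\mp\frac12)\ell$ and weights $\pm Y_{r'}/2$. The pair adds $Y_r$ if $r'=r$, and zero otherwise.

On the strip $|x-r\ell|\le3\ell/8$, each block approximates a translation. The errors of the $2K$ blocks therefore add without amplification. Their sum is at most $\delta/32\le\ell/8$, so the point remains in the strip. The partial sums of the translations have modulus at most $3/8$, so $|y|\le1$ between blocks. ∎

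Each block takes only a logarithmic flow time, and errors are not amplified between blocks. These two facts make the total cost polynomial.

*Exchange of messages.* The coupling is a small perturbation during the gates. To let it act, we insert a stage of duration $T_c=\tau/\xi$, where $\tau q\le1/2$. The nonlinearity would spoil the stored data over this long time, so we shrink the $\phi_j$ first and restore them at the end.

Set $b=\mu=\zeta=0$ and $L=\lceil10\ln T_c\rceil$, and assume that $T_c$ is large, so that $2L\le T_c$. Let $g=-\chi/20$ on each of the first $L$ unit intervals, $g=\chi/20$ on each of the last $L$, and $g=0$ in between. The integral $G(t)$ of $g$ is nonpositive and vanishes at both ends of the stage. It satisfies

$$
e^{-G}\le2\sqrt{T_c},\qquad\int|g|e^{-G}dt\le4\sqrt{T_c},\qquad\int e^{2G}dt\le2\sum_{r\ge0}e^{-r/10}+T_ce^{-L/10}<23.
$$

During this stage we define $z_j$ by $\phi_j=\rho e^{cG}z_j$, which agrees with the earlier definition at both ends. Equation (8) becomes

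$$
\dot z_j=\xi e^{i\alpha}\sum_kJ_{jk}z_k-c\rho^2e^{2G}|z_j|^2z_j.\tag{14}
$$

Suppose that $\phi$ is a $\theta'$-solution of Eq. (8), with integrated error $E_j(t)$. Then $z_j$ solves Eq. (14) with integrated error

$$
\rho^{-1}\Big(e^{-cG}E_j+\int_0^tcg\,e^{-cG}E_j\,dt'\Big),
$$

which is at most $C\theta'\sqrt{T_c}/\rho$ in modulus. While all $|z_j|\le5$, the cubic term contributes at most $C\rho^2$ to the time integral. Grönwall's inequality in the maximum norm gives

$$
\big\|z(t)-\exp(\xi te^{i\alpha}J)\,z(0)\big\|_\infty\le C\big(\rho^2+\theta'\sqrt{T_c}/\rho\big),\qquad0\le t\le T_c.\tag{15}
$$

*One step of the optimiser.* We encode the state $s$ by the disc $|z-Ms\ell|\le\ell/10$. Put

$$
\kappa=\kappa_0K^{-2},\qquad\tau=\kappa^2,\qquad\delta=\kappa^3,
$$

where $\kappa_0$ is a small absolute constant. Choose $\beta=\pm1$ so that $\lambda=\cos\alpha+\beta\sin\alpha$ has $|\lambda|\ge1$. Define the linear map

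$$
A(x,y)=(\kappa x,\ y+\beta\kappa x),\qquad A^{-1}(x,y)=(x/\kappa,\ y-\beta x).
$$

Suppose for now that each gate below, and the exchange stage, is carried out with error at most $\delta$. The constants in $O(\cdot)$ are then absolute. Let $x_j^0$ be the initial value of $x_j$.

1. Multiply $y$ by $\delta$. Apply a lookup with $Y_{Ms}=\ell m(s)/\lambda$ and all other entries zero. Now $x_j=x_j^0+O(\delta)$ and $y_j=\ell m(s_j)/\lambda+O(\delta)$.

2. Apply $A$, then the exchange stage, then $A^{-1}$. Since $Az_k=i\ell m(s_k)/\lambda+O(\kappa)$, the exchange adds
$$
\tau ie^{i\alpha}\ell v_j/\lambda+O(\tau\kappa q+\tau^2q^2+\delta)
$$
to $Az_j$. The error here is $O(\tau\kappa q)$. The map $A^{-1}$ sends $ie^{i\alpha}$ to $(-\kappa^{-1}\sin\alpha,\lambda)$, and $|\ell v_j|\le1/4$. Hence
$$
x_j=x_j^0+O(\kappa),\qquad y_j=\ell m(s_j)/\lambda+\tau\ell v_j+O(\tau\kappa q).\tag{16}
$$

3. Apply the lookup of item 1 with the opposite sign, and multiply $y$ by $1/\tau$. This leaves $y_j=\ell v_j+O(\kappa q)$.

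4. Shear by $x\mapsto x+y$. Now $x_j$ lies within $\ell/10+O(\kappa q)$ of $(Ms_j+v_j)\ell$.

5. Multiply $y$ by $\delta$. Apply a lookup with $Y_{Ms+v}=M\ell F(s,v)$. This gives $y_j=Ms_j'\ell+O(\delta)$.

6. Multiply $x$ by $\delta$, and then multiply $z$ by $-i$. The result is $z_j=Ms_j'\ell+O(\delta)$.

We have $\kappa q\le4\kappa_0\ell$. For small $\kappa_0$, all the error terms above are therefore less than $\ell/10$. Every lookup then starts within $\ell/4$ of the intended grid point and with $|y|\le1/2$. Every exact path of a linear gate stays in $[-2,2]^2$. The final point lies in the disc that encodes $s_j'$.

*Choice of scales.* Apply Lemma 3 with $\Lambda=\delta^{-2}$ to the linear gates, and Lemma 4 to the three lookups. Together they use at most $P=K^C$ segments. Their errors are at most $\delta$ for all $\theta_0$-solutions, where $\theta_0=K^{-C}$. Neither $P$ nor $\theta_0$ depends on the rule or on $\alpha$.

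The total duration satisfies $T\le P/\rho+\tau/\xi$. Let $\Omega$ be a multiple of $2\pi/T$ in $[\xi^{-2},2\xi^{-2}]$. The effective controls and their derivatives vanish at the ends of every segment and ramp. Hence Eq. (7) defines a Lipschitz waveform with $|h|\le C\xi^{-2}$, $h(0)=h(T)$ and $a(0)=a(T)=1/\sqrt2$. Put

$$
D_s=\big\{1/\sqrt2+\rho z:\ |z-Ms\ell|\le\ell/10\big\}.
$$

Consider a $\xi^2$-solution that starts in these discs, up to the first time at which some $|z_j|$ reaches $5$. Until then $|\phi_j|\le5\rho\le1/2$. Provided that $T\le1/\xi$ and $\xi q\le1$, Lemma 1 shows that $\phi$ is a $C\xi$-solution of Eq. (8). By Eqs. (11) and (15), the assumed accuracies hold if

$$
C\Big[P\rho+\frac{Pq\xi}{\rho^2}+\frac{\xi}{\rho}\Big]\le\theta_0,\qquad C\Big[\rho^2+\frac{\sqrt\xi}{\rho}\Big]\le\delta.\tag{17}
$$

First choose $\rho$ to be a fixed power of $1/K$, so small that the first term in each inequality uses at most half of the allowance. Both inequalities then hold for all $\xi\le K^{-C}$, once $C$ is large enough. So do the conditions $T\le1/\xi$, $\xi q\le1$ and $2L\le T_c$.

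Lemmas 3 and 4 and Eq. (15) now keep $|z_j|\le3\sqrt2<5$, so the stopping time is never reached. Consequently $|\psi_j|\le|a|+|\phi_j|<2$, and items 1–6 give Eq. (6). The matrix $J$ has entered the construction only through $q$. This proves the Theorem. ∎

## II. XY-ISING MACHINES ON THE CANONICAL NETWORK

*Exact change of variables.* Let $\pi$ assign to each point of $(\bigcup_sD_s)^N$ the list of the discs that contain its coordinates. This map is continuous. If $\mathcal P$ is the time-$T$ map of Eq. (3) and $\mathcal F$ is the map (4), the Theorem gives

$$
\pi\circ\mathcal P=\mathcal F\circ\pi.\tag{18}
$$

The optimiser is thus an exact factor of the driven AHO network. For any annealing schedule and any distribution of initial states, the two have the same distribution of spin histories. They therefore have the same success probability on every instance. This applies to fixed-point implementations of simulated bifurcation, including the inelastic walls and sign-valued messages of Ref. [3].

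For bounded degrees and weights, the cost per step is independent of $N$. For dense $\pm1$ couplings we can take $q=N$, and the cost is polynomial in $N$.

*Noise and mismatch.* Add to Eq. (3) any term of modulus at most $\xi^3/2$ on the region where all $|\psi_j|\le2$. This allows small site-dependent errors in all the coefficients, in the couplings and in the injection. Add also complex white noise $\sqrt\eta\,(dB_j+i\,dB_j')$, with independent standard Brownian motions.

Suppose that the integrated noise stays below $\xi^2/2$ during a step. The path is then a $\xi^2$-solution until it leaves the region, and the Theorem shows that it does not leave. The Brownian maximal inequality and a union bound show that $N_s$ consecutive steps are all exact with probability at least

$$
1-4NN_s\exp\!\big(-\xi^5/(16\eta)\big).\tag{19}
$$

For fixed $\xi$, the noise intensity need only decrease as $1/\ln(NN_s)$.

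*Continuous machines.* Consider an optimiser

$$
\dot{\mathbf x}_j=\mathbf F\Big(t,\ \mathbf x_j,\ \frac1q\sum_kJ_{jk}\mathbf m(\mathbf x_k)\Big),\qquad\mathbf x_j\in\mathbb R^d,\quad\mathbf m(\mathbf x)\in\mathbb R^{d'}.\tag{20}
$$

Assume that $\mathbf F$ and $\mathbf m$ are Lipschitz on bounded sets, and that the trajectories of interest stay in a fixed box for $t\le t_{\max}$. Examples from Ref. [5] are the CIM ($d=d'=1$), the simulated bifurcation equations ($d=2$, $d'=1$), and the noiseless XY machine with gain feedback ($d=3$, $d'=2$).

For a small time step $\Delta$, round the states to a grid of spacing $\Delta^2$ in a slightly larger box. Round each message component to $\Delta m_l$, with integers $|m_l|\le p_0=O(1/\Delta)$. Pack the components into the single integer

$$
m=\sum_{l=0}^{d'-1}(2p_0q+1)^l\,m_l.
$$

The digits of $v_j$ in the balanced base $2p_0q+1$ are then the $d'$ local fields. A rounded Euler step is therefore a rule with

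$$
K=O\big(\Delta^{-2d}(q/\Delta)^{d'}\big).
$$

Truncation and rounding give a local error $O(\Delta^2)$. Since $J/q$ has absolute row sums at most $1$, Grönwall's inequality gives a global error $O(\Delta)$ at every site. The constants depend on the machine and on $t_{\max}$, but not on $N$ or $J$.

The AHO network thus follows the whole trajectory, however far it is from a bifurcation, at a cost polynomial in $q/\Delta$. It returns the same Ising spin wherever the final amplitude exceeds this error in modulus.

*Higher-order Hamiltonians and other algorithms.* Multi-spin interactions need no nonlinear couplings. For each term $J_\varrho\prod_{j\in\varrho}S_j$ with integer weight, add one oscillator. It receives from the spins in $\varrho$ with weight $1$ and sends to them with weight $J_\varrho$. The state records which kind of site it is. In one step the spins send $(1-S_j)/2$, and the added site obtains their product from the parity of its field. In the next step it sends this product back. Each spin then knows the sum of the terms that contain it, and hence its flipping energy.

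Algorithms that are not of the form (4) can be run on a nearest-neighbour chain, with the instance written in the initial state. Each site stores its index modulo $3$ and sends its symbol in the corresponding digit of a packed message. It can then read its two neighbours separately. This realises any nearest-neighbour cellular automaton, and hence any Turing machine whose tape fits on the chain [19].

*Interchange of platforms.* Suppose that a physical array obeys the driven canonical equations up to a remainder that is uniformly $O(\gamma^2)$ for $|\Psi_j|\le2\sqrt{\gamma/\sigma}$. Terms of fourth and higher order in the amplitude have this size. In the units of Eq. (3) the remainder is $O(\sqrt\gamma)$, which is below $\xi^3/2$ for small $\gamma$. The physical injection, of size $O(\gamma^{3/2}\xi^{-2})$, also tends to zero. Any such array, operated close enough to its bifurcation, can therefore run the algorithm of every machine described above.

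For a repeated rule, the drive can be generated within Eq. (2) itself. The periodic Lipschitz function $h$ is approximated uniformly to within $\xi^3/2$ by a Fejér sum. Each harmonic can be supplied by a noiseless free-running AHO that is coupled one way to all sites. The whole machine is then an autonomous canonical network with constant coefficients and linear couplings. The number of added oscillators does not depend on $N$.

*What cannot be removed.* Three obstructions already appear for an isolated oscillator under periodic control. Suppose that the states are encoded by disjoint nonempty compact sets, and that a rule is executed by all $\theta$-solutions for some $\theta>0$.

First, the precision must grow polynomially with $n$. Add to an exact solution a displacement of modulus less than $\theta$, switched on over a short enough final interval. The result is a $\theta$-solution. For the identity rule, each code set therefore contains the open disc of radius $\theta$ about the image of each of its points. If the sets lie in $|\psi|\le2$, comparing areas gives $n\theta^2\le4$.

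Second, the amplitude must be complex. The period map of a real scalar equation, such as the CIM equation with any periodic pump and bias, is increasing. Its bounded orbits are monotone and converge. They cannot alternate between two disjoint compact sets, so the rule $s'=1-s$ cannot be executed.

Third, the injection cannot be replaced by periodic annealing of $\gamma$, $\omega$, $U$ and $\sigma>0$. Without injection, $R=|\Psi|^{-2}$ obeys $\dot R=-2\gamma R+2\sigma$. The period map is therefore $R\mapsto A_0R+B_0$ with $A_0,B_0>0$. We show that two code sets for the identity rule must intersect.

- If $A_0\ge1$, every orbit tends to $\Psi=0$, which then lies in both sets.
- If $A_0<1$, every nonzero orbit approaches one circle, on which the period map is a rotation. Each code set contains a disc, so it meets this circle. By the first observation, it contains an arc that lengthens by a fixed amount in every period. Both sets therefore contain the whole circle.

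Annealing these four coefficients alone cannot robustly store even one bit in an isolated oscillator.

## III. CONCLUSIONS

Reference [5] showed that different optimisers resemble the canonical AHO network near onset, and proposed that control determines their performance. We have proved that one control is enough to reproduce their entire runs. The reproduction is exact for finite-precision rules and arbitrarily accurate for continuous machines. It uses one oscillator per spin, leaves the coefficients and couplings fixed, and tolerates noise and mismatch. Every guarantee established for an optimiser of the form (4) therefore holds for the driven canonical network.

The result concerns what the network can do, and it does not speed up the algorithm being emulated. The initial states must be loaded site by site. Physical noise is tolerated but is not used as a source of random numbers. The exponent of $K$ in our construction is large and has not been optimised, so the waveforms are not a practical design. Finding the smallest exponent, and short waveforms for the particular rules used in optimisation, remain open problems.
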